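# A short proof that linear labor markets can be cleared in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Kroer, Mehta, Nan and Yang proved that a competitive equilibrium of a linear labor market can be computed by a combinatorial polynomial-time algorithm whose number of arithmetic operations does not depend on the valuations. We give a short proof that uses no outside result. We price workers instead of tasks, start with no money spent, and add the money in coins of decreasing size. The algorithm ends at an exact equilibrium, so no convergence estimate or rounding step is needed. A short supplement gives a strongly polynomial algorithm for arbitrary budgets, which the original paper obtains only for equal budgets.

## 1. The theorem and earlier proofs

A *linear labor market* has $n$ users, $m$ workers and $k$ divisible tasks.

- User $i$ has a budget $B_i>0$ and gets utility $v_{i\ell}\ge 0$ per unit of task $\ell$.
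- Worker $j$ has an earning requirement $E_j>0$ and suffers disutility $c_{j\ell}>0$ per unit of task $\ell$.

As in [1], we assume that $\sum_i B_i=\sum_j E_j$, that every user values some task, and that every task is valued by some user. The data are rational, and the unit of money is chosen so that all $B_i$ and $E_j$ are integers.

A *competitive equilibrium* consists of prices $p\in\mathbb R^k_{\ge0}$ and bundles $x_i,y_j\in\mathbb R^k_{\ge0}$ such that

- $x_i$ maximizes $v_i\cdot x_i$ subject to $p\cdot x_i\le B_i$;
- $y_j$ minimizes $c_j\cdot y_j$ subject to $p\cdot y_j\ge E_j$;
- $\sum_i x_i=\sum_j y_j$.

Let $N=\max(n,m)$, and let $W$ be the largest budget or earning requirement. Arithmetic operations are $+,-,\times,\div$ and comparisons. The following is the main algorithmic theorem of [1], with an explicit bound.

**Theorem 1.** *A combinatorial algorithm computes an exact competitive equilibrium with $O(nmk+Nnm^2\log 2W)$ arithmetic operations. All numbers it handles have bit length polynomial in the input length, so it runs in polynomial time.*

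### Earlier proofs

The only earlier proofs I know are the two in [1].

The first [1, §4 and Appendix D] places all the money at once and then reduces the tasks' excess demands. It selects a set of tasks by a multiplicative gap in excess demand, and alternates price updates with updates on both sides of the market. A chain of estimates shows that, for a tuned step size, each iteration multiplies the sum of squared excess demands by at most $1-0.01k^{-7}$. Flow integrality then shows that the prices eventually become exact, and a maximum-flow computation finds the allocation.

The second [1, §5 and Appendix F] rounds the logarithmic costs of a minimum-cost flow problem and calls a solver. It recovers exact prices using a linear system and separation estimates. The precision it needs depends on the valuations. For a different market, Murhekar [2, Lemma 10] also handles logarithmic costs by rounding and calling a solver.

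### What is new

The main contribution is the proof of Theorem 1 in Section 2. It maintains one property, that users pay only their favorite workers, and bounds the running time by counting coins. It needs no potential function, duality, approximation, flow subroutine or prior existence theorem. It also bounds the bit lengths of intermediate numbers, which the first proof in [1] does not discuss.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 proves the following strengthening. In [1], a strongly polynomial bound is given only for equal budgets and earning requirements.

**Theorem 2.** *For arbitrary budgets and earning requirements, an exact competitive equilibrium can be computed with $O(nmk+N^7)$ arithmetic operations on numbers of polynomial bit length.*

Section 4 derives the linear-programming theorem and the convexity theorem of [1] from one identity. I do not treat the nonlinear markets of [1] or analyze its particular price dynamics.

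### Credit

The tools are classical. Lemma 2 is a multiplicative form of the tree-growing step of the Hungarian method [3, 4]. The coin sizes follow Edmonds–Karp scaling [5, 6]. Multiplicative price updates are standard for Fisher markets [7, 8, 9]. The observation that each user–worker pair needs only its best task appears in [1, Appendix E.1]. Section 3 uses the principle of Tardos [10] and Orlin [6] that a large enough flow on an edge never disappears. I claim no new bound for minimum-cost flow.

## 2. Proof of Theorem 1

### 2.1 Wages instead of prices

Put
$$w_{ij}=\max_\ell \frac{v_{i\ell}}{c_{j\ell}}>0,$$
and let $\ell(i,j)$ be a task attaining the maximum.

Give each worker $j$ a *wage* $\alpha_j>0$, thought of as money per unit of disutility. Put $\gamma_i=\max_j w_{ij}/\alpha_j$, and call the workers attaining this maximum the *favorites* of user $i$.

Let $f$ be a nonnegative $n\times m$ matrix of payments. We say that $i$ *pays* $j$ if $f_{ij}>0$. The pair $(f,\alpha)$ is *stable* if every user pays only her favorites.

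**Lemma 1.** *Let $(f,\alpha)$ be stable, with row sums $B_i$ and column sums $E_j$. Set $p_\ell=\min_j\alpha_jc_{j\ell}$. For each pair $i,j$, let worker $j$ perform $f_{ij}/p_{\ell(i,j)}$ units of task $\ell(i,j)$ for user $i$. This is a competitive equilibrium.*

*Proof.* By construction every task clears, user $i$ spends $B_i$, and worker $j$ earns $E_j$. Also
$$\gamma_i=\max_{j,\ell}\frac{v_{i\ell}}{\alpha_jc_{j\ell}}=\max_\ell\frac{v_{i\ell}}{p_\ell}.$$
If $i$ pays $j$ and $\ell=\ell(i,j)$, then stability gives
$$0<\gamma_i=\frac{v_{i\ell}}{\alpha_jc_{j\ell}}\le\frac{v_{i\ell}}{p_\ell}\le\gamma_i .$$
Hence $v_{i\ell}=\gamma_ip_\ell$ and $c_{j\ell}=p_\ell/\alpha_j$. So user $i$ has utility $\gamma_iB_i$ and worker $j$ has disutility $E_j/\alpha_j$. Both are optimal, because $v_i\le\gamma_i p$ and $c_j\ge p/\alpha_j$ coordinatewise. ∎

### 2.2 Adding one coin

**Lemma 2.** *Let $(f,\alpha)$ be stable, and let every positive entry of $f$ be at least $\delta>0$. Given any user $s$ and any worker $t$, we can find in $O(nm^2)$ operations a stable pair in which the sums of row $s$ and column $t$ have grown by $\delta$. All other row and column sums are unchanged, and each entry changes by $0$ or $\pm\delta$.*

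We call this a *transfer* of $\delta$ from $s$ to $t$.

*Proof.* Grow a tree $T$ of users and workers, starting from the root $s$. Repeat the following two steps until $T$ contains all $m$ workers.

1. Lower the wages of all workers outside $T$ in proportion, until one of them, $j$, is a favorite of some user $i\in T$. Explicitly, multiply these wages by
$$\lambda=\max_{i\in T,\ j\notin T}\frac{w_{ij}}{\alpha_j\gamma_i}\in(0,1],$$
and take a pair $i,j$ attaining the maximum.
2. Add $j$ to $T$ as a child of $i$. Add every user outside $T$ who pays $j$ as a child of $j$.

In step 1, a user in $T$ keeps all her favorites, since none of her ratios $w_{ij}/\alpha_j$ falls and none rises above $\gamma_i$. A user outside $T$ pays only workers outside $T$, by step 2. Those workers remain her favorites, since their wages fall by the same factor and no wage falls by a greater factor. So the pair stays stable, and every edge of $T$ joins a user to one of her favorites.

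Now follow the path in $T$ from $s$ to $t$. Add $\delta$ to the payment on each step from a user to a worker, and subtract $\delta$ on each step from a worker to a user. The latter payments are positive by step 2, hence at least $\delta$. The changes cancel at the interior vertices of the path, and only favorites are paid.

Finally, divide all wages by $\alpha_1$, which changes no favorites. Each of the $m$ repetitions takes $O(nm)$ operations. ∎

### 2.3 The algorithm

The *remainder* of user $i$ is $B_i-\sum_jf_{ij}$, and that of worker $j$ is $E_j-\sum_if_{ij}$. The two sides of the market have the same total remainder, which we call $\rho$. Let $2^L\le W<2^{L+1}$.

> Start with $f=0$ and all wages equal to $1$.
>
> For $\delta=2^L,2^{L-1},\dots,1$, run the following **$\delta$-phase**: while some user $s$ and some worker $t$ both have remainder at least $\delta$, transfer $\delta$ from $s$ to $t$.

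The starting pair is stable. All entries of $f$ are multiples of the current $\delta$, so Lemma 2 always applies. Remainders never become negative.

When a $\delta$-phase ends, all remainders on one side of the market are below $\delta$. Hence, when a $\delta$-phase begins, all remainders on one side are below $2\delta$. For the first phase this holds by the choice of $L$. Each agent on that side can be an endpoint of at most one transfer in the phase, so **each phase makes at most $N$ transfers**.

After the last phase, the remainders on one side are nonnegative integers below $1$. Thus $\rho=0$, and Lemma 1 gives an equilibrium.

There are at most $N(L+1)$ transfers. Computing $w$ and the output takes $O(nmk)$ operations. This proves the operation count.

### 2.4 Bit lengths

Payments are integers between $0$ and $W$, so it remains to bound the wages. Call a number $w_{ij}/w_{ij'}$ a *quotient*. If $j$ and $j'$ are both favorites of $i$, then $\alpha_j/\alpha_{j'}=w_{ij}/w_{ij'}$. Following paths in $T$, we see that the ratio of any two wages in $T$ is a product of fewer than $m$ quotients.

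Every transfer ends with all workers in $T$ and $\alpha_1=1$. So between transfers, every wage and every ratio of wages is such a product.

During a transfer, the first worker added keeps her wage, because $s$ already has a favorite and the first $\lambda$ is $1$. The most recently added worker and the workers still outside $T$ have the same wage ratios as when the transfer began. Hence every wage is at all times a product of fewer than $3m$ quotients.

The wages therefore have polynomial bit length, and so do $\gamma_i$, $\lambda$ and the output. This completes the proof of Theorem 1. ∎

If all budgets are equal and all earning requirements are equal, we may rescale money so that $B_i=m$ and $E_j=n$. Then $W=N$, which gives the strongly polynomial corollary of [1].

## 3. Arbitrary budgets: proof of Theorem 2

Let $G(f)$ be the bipartite graph on all users and workers with an edge $ij$ whenever $i$ pays $j$. Call a stable pair *clean* if all remainders are nonnegative and every positive payment exceeds $2\rho$. The starting pair, with $f=0$, is clean.

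Let $q=O(nm)$ be the least integer with $2^q\ge 2N\cdot3^{nm}$. Repeat the following *round*, in which $\rho$ always denotes the current total remainder.

- **(a)** While a user $s$ and a worker $t$ in the same component of $G(f)$ both have positive remainder, let $\theta$ be the smaller of the two remainders. Alternately add and subtract $\theta$ along a simple path from $s$ to $t$ in $G(f)$. When no such pair is left, stop if $\rho=0$.
- **(b)** Put $R=\rho$. Run the $\delta$-phases for $\delta=R,R/2,\dots,R/2^q$.
- **(c)** While some payment satisfies $0<f_{ij}\le2\rho$, set it to zero.

**Lemma 3.** *A round that starts with a clean pair either stops at a stable pair with all remainders zero, or ends with a clean pair for which $G(f)$ has fewer components.*

*Proof.* A step of (a) lowers $\rho$ by $\theta$ and each payment by at most $\theta$. So it keeps the pair clean and leaves $G(f)$ unchanged. It also makes one more remainder zero, so (a) has at most $n+m$ steps.

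Suppose the round does not stop. Call the present edges *old*, and let $X$ be the union of the components that contain a user with positive remainder. All workers in $X$ have remainder zero, and no payment crosses the boundary of $X$. Therefore
$$\sum_{i\in X}B_i-\sum_{j\in X}E_j=R. \tag{1}$$

Step (b) transfers at most $R$ in total. Payments on old edges start above $2R$, so they stay above $R\ge\delta$. All other payments are multiples of the current $\delta$. Thus Lemma 2 applies throughout. As in §2.3, each phase makes at most $N$ transfers, and at the end $\rho<NR/2^q$.

Step (c) makes at most $nm$ deletions, and each at most triples $\rho$. So throughout (c),
$$\rho<3^{nm}NR/2^q\le R/2 .$$
In particular, no old edge is deleted. Deletions preserve stability and only increase remainders, so the final pair is clean.

If no edge of the final graph left $X$, the left side of (1) would equal the users' remainders in $X$ minus the workers' remainders in $X$. That is at most $\rho<R$, a contradiction. So the final graph contains all old edges and an edge joining two old components. ∎

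By Lemma 3 the algorithm stops within $n+m$ rounds, and Lemma 1 gives an equilibrium. A round makes at most $N(q+1)=O(N^3)$ transfers, each costing $O(N^3)$ operations. This bound also covers steps (a) and (c). The total is $O(nmk+N^7)$.

Wages change only in transfers, so §2.4 bounds their bit lengths. Payments in round $r$ are multiples of $2^{-qr}$ in $[0,W]$, so they too have polynomial bit length. This proves Theorem 2. ∎

Integrality and rationality were used in this section only to bound bit lengths. The argument therefore also proves that an equilibrium exists for real data.

## 4. The linear program and convexity of prices

Let $Q$ be the polytope of nonnegative arrays $(b_{i\ell},e_{j\ell})$ with $b_{i\ell}=0$ whenever $v_{i\ell}=0$, and
$$\sum_\ell b_{i\ell}=B_i,\qquad \sum_\ell e_{j\ell}=E_j,\qquad \sum_ib_{i\ell}=\sum_je_{j\ell}.$$
The linear program of [1] minimizes
$$C(b,e)=\sum_{j,\ell}e_{j\ell}\log c_{j\ell}-\sum_{i,\ell}b_{i\ell}\log v_{i\ell}$$
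over $Q$. Here and below, terms with $v_{i\ell}=0$ are omitted.

**Corollary** (first proved in [1])**.** *The optimal solutions of this program are exactly the equilibrium spendings $b_{i\ell}=p_\ell x_{i\ell}$ and earnings $e_{j\ell}=p_\ell y_{j\ell}$. An exact optimal solution can be found in polynomial time. The equilibrium prices form a convex cone without the origin.*

*Proof.* Equilibrium prices are positive, since a user who values a free task has no optimal bundle. For $p>0$ put
$$\gamma_i(p)=\max_\ell \frac{v_{i\ell}}{p_\ell},\qquad \alpha_j(p)=\max_\ell \frac{p_\ell}{c_{j\ell}}.$$
A bundle is optimal exactly when it spends $B_i$, or earns $E_j$, using only tasks that attain the relevant maximum. So $(p,b,e)$ describes an equilibrium if and only if $(b,e)\in Q$ and
$$b_{i\ell}>0\Rightarrow \frac{v_{i\ell}}{p_\ell}=\gamma_i(p),\qquad e_{j\ell}>0\Rightarrow \frac{p_\ell}{c_{j\ell}}=\alpha_j(p). \tag{2}$$

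Let $D(p)=-\sum_iB_i\log\gamma_i(p)-\sum_jE_j\log\alpha_j(p)$. For $(b,e)\in Q$ we have
$$C(b,e)-D(p)=\sum_{i,\ell}b_{i\ell}\log\frac{\gamma_i(p)\,p_\ell}{v_{i\ell}}+\sum_{j,\ell}e_{j\ell}\log\frac{\alpha_j(p)\,c_{j\ell}}{p_\ell},$$
because the terms in $\log p_\ell$ cancel. Every term on the right is nonnegative, and all vanish exactly when (2) holds.

An equilibrium exists, so $\min C=\max D$. Hence $(p,b,e)$ describes an equilibrium if and only if $(b,e)$ minimizes $C$ and $p$ maximizes $D$. This proves the first claim, and Theorem 1 or Theorem 2 gives the second.

For the third, fix one minimizer $(b,e)$. The equilibrium prices are exactly the vectors $p>0$ satisfying (2) for this minimizer. That is, for every task $\ell'$,
$$v_{i\ell}\,p_{\ell'}\ge v_{i\ell'}\,p_\ell\ \text{ whenever } b_{i\ell}>0,\qquad c_{j\ell'}\,p_\ell\ge c_{j\ell}\,p_{\ell'}\ \text{ whenever } e_{j\ell}>0.$$
These inequalities are linear and homogeneous in $p$. ∎
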